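\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hankel operators and differential operators]{Hankel operators commuting with differential operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a Hankel operator with a smooth kernel to commute with a differential operator. Neither the order of this operator nor the form of its coefficients is prescribed. Up to Darboux transformations, the non-degenerate kernels with this property are the solutions of an explicit equation of order at most four, together with two exceptional families.
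\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The spectral analysis of a Hankel operator
\[
(Af)(x)=\int_0^\infty a(x+y)f(y)\,dy
\]
becomes much simpler if $A$ commutes with a differential operator. Put $D=d/dx$. D.~R.~Yafaev showed (\cite{Y}, Theorem~2.1) that $A$ commutes with $-D(x^2+\gamma x)D+\alpha x^2+\beta x$ provided
\begin{equation}\label{Ya}
-(x+\gamma)a''-2a'+(\alpha x+\beta)a=0 .
\end{equation}
From this he derived the diagonalizations due to T.~Carleman, F.~Mehler, W.~Magnus and M.~Rosenblum, as well as a new one. Earlier G.~Blower \cite{Bl} had catalogued commuting pairs in which the differential operator has order two and quadratic, hyperbolic or trigonometric coefficients. His list includes the Airy and Bessel kernels of C.~Tracy and H.~Widom. An example of order four, with $a(x)=x^{-1}(e^{-\alpha x}-e^{-\beta x})$, is due to M.~Bertero and F.~A.~Gr\"unbaum \cite{BG}.

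The converse results known to us concern order two. Besides \cite{Bl}, we mention the work of Y.~Grabovsky and N.~Hovsepyan \cite{GH}, who extended J.~Morrison's description of convolutions on an interval, and that of F.~\v{S}tampach and P.~\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} on Hankel matrices commuting with Jacobi matrices of the Askey scheme. In higher orders there are general existence theorems for integral operators built from bispectral functions \cite{GY,CY,CGYZ}.

\medskip
{\bf 1.2.}
Our goal is to determine, for all orders at once, which Hankel operators commute with a differential operator. Let $\cD_0=C_0^\infty(0,\infty)$, and let $\cD$ consist of the smooth functions on $[0,\infty)$ with bounded support. Let $L$ be a differential operator with complex coefficients in $C^\infty(\R_+)$. We say that $L$ and $A$ \emph{commute weakly} if $LAf=ALf$ for $f\in\cD_0$. We shall see that the coefficients of $L$ are then smooth up to $x=0$. We say that $L$ and $A$ \emph{commute} if $LAf=ALf$ for all $f\in\cD$. The operators of \cite{Y} commute in this sense, and so does every self-adjoint differential operator that commutes with a bounded $A$ in $L^2(\R_+)$ (Proposition~\ref{sa}).

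Let $\cE$ be the space of exponential polynomials, spanned by the functions $x^je^{\mu x}$, $\mu\in\C$. We always suppose that $a\in C^\infty(\R_+)$ is \emph{non-degenerate}: it does not coincide with an element of $\cE$ on any half-line. The remaining case is trivial. Indeed, if $p(D)a=0$ for $x>x_0$, then $LA=AL=0$ for $L=p(-D)\chi p(D)$ and any smooth $\chi$ supported in $(x_0,\infty)$.

For $\kappa\in\C$ put $\varphi(x)=\kappa^{-1}\sinh\kappa x$, with $\varphi(x)=x$ for $\kappa=0$. The role of \eqref{Ya} is played by the equation
\begin{equation}\label{main}
R(D)(\varphi a)+S(D)(\varphi' a)=0,
\end{equation}
where $R$ and $S$ are \emph{even} polynomials, not both zero. Such an equation is necessary and sufficient for weak commutation with an operator with non-constant coefficients (Theorem~\ref{weak}). If
\begin{equation}\label{deg}
\deg R\le4,\qquad \deg S\le 2,
\end{equation}
then $A$ commutes with
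\begin{equation}\label{LRS}
L_{R,S}=\varphi R(D)\varphi+\tfrac12\big(\varphi S(D)\varphi'+\varphi'S(D)\varphi\big)+2c_RD^2,
\end{equation}
where $c_R$ is the coefficient of $\lambda^4$ in $R(\lambda)$. Yafaev's theorem is the case $\kappa=0$, $R=\alpha-\lambda^2$, $S=\beta-\gamma\lambda^2$.

Our main result is a converse. We call two kernels \emph{equivalent} if they are related by a Darboux transformation
\begin{equation}\label{Dar}
p(D)a=p(-D)a_0
\end{equation}
with a polynomial $p\ne0$. For even $p$ this amounts to a finite rank perturbation. According to Theorem~\ref{class}, \emph{if $A$ commutes with a non-scalar differential operator of any order, then $a$ is equivalent either to a solution of \eqref{main}, \eqref{deg} or to one of the kernels}
\begin{equation}\label{spor}
q_2(x)\coth\kappa x,\qquad q_1(x)\coth\kappa x+\frac{c}{\sinh\kappa x},
\end{equation}
\emph{where $q_j$ is a polynomial of degree $j$ and $c\kappa\neq0$.} Neither the Darboux transformations nor the kernels \eqref{spor} can be omitted here. Equivalence does not always preserve commutation, and so we also give exact criteria for an individual kernel (Theorems~\ref{pol} and \ref{exp}). We do not study which of the commuting operators have self-adjoint realizations commuting with $A$.

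Two ideas are borrowed. The construction of commuting operators by counting dimensions against boundary conditions comes from \cite{GY,CY}. The local index computation in subs.~4.2 is of the type introduced by B.~Malgrange \cite{Ma}.

Equation \eqref{main} is derived in Section~2. Section~3 reduces the problem to an inequality between degrees. This inequality is analysed for $\kappa=0$ in Section~4 and for $\kappa\ne0$ in Section~5. The classification and examples are in Section~6.

\section{Commutation relations}

{\bf 2.1.}
For $L=\sum_{j\le n}c_jD^j$ put $L^\top=\sum(-D)^jc_j$ and $L'=\sum c_j'D^j$. We call $L$ \emph{symmetric} if $L^\top=L$. Weak commutation means that
\begin{equation}\label{ker}
L_x\,a(x+y)=L^\top_y\,a(x+y),\qquad x,y>0 .
\end{equation}
The operators satisfying \eqref{ker} form an algebra closed under transposition.

Consider, more generally, all pairs $L,M$ of order at most $n$ such that $L_xa(x+y)=M_ya(x+y)$. For each $x_0>0$ the functions $y\mapsto a^{(j)}(x_0+y)$ are linearly independent. Hence there are points $y_0,\dots,y_n$ with $\det\big(a^{(j)}(x+y_k)\big)_{j,k=0}^n\ne0$ for $x$ near $x_0$. By Cramer's rule and compactness, the restriction of $L$ to a compact interval $I\subset\R_+$ is determined linearly by the values of the coefficients of $M$ at finitely many points. So these restrictions form a finite-dimensional space.

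Applying $\partial_x-\partial_y$, we see that $L',-M'$ is again such a pair. Therefore the coefficients of $L$ satisfy on $I$ a differential equation with constant coefficients. Since $I$ is arbitrary, this proves

\begin{lemma}\label{coef}
If $L$ commutes weakly with $A$, then its coefficients belong to $\cE$, and $L^{(m)}A=(-1)^mAL^{(m)}$ on $\cD_0$ for all $m$.
\end{lemma}

{\bf 2.2.}
Let us find which exponential polynomials can occur. Every operator $p(D)\ne0$ is bijective on $C^\infty(\R_+)/\cE$, so this quotient is a vector space over the field $\C(D)$ of rational functions. Let $[a]\neq0$ be the class of $a$ and $\cL=\C(D)[a]$. Multiplications by $x$ and $e^{\kappa x}$ act on the quotient, and
\begin{equation}\label{rel}
x\,r(D)=r(D)x-r'(D),\qquad e^{\kappa x}r(D)=r(D-\kappa)e^{\kappa x}.
\end{equation}
If one of these multiplications maps a non-zero vector of $\cL$ into $\cL$, it therefore preserves $\cL$. Let $\cK_1$ be the group of those $\kappa$ for which $e^{2\kappa x}\cL=\cL$.

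Write a weakly commuting operator as $L=\sum e^{2\kappa x}x^kP_{\kappa,k}(D)$ and put $x=z-y$ in \eqref{ker}. For fixed $z$ both sides are exponential polynomials in $y$, so we may equate coefficients. On the right these coefficients belong to $\C[D]a$. Fix $\kappa$, and let $k$ be the largest index with $P_{\kappa,k}\ne0$. The coefficient of $e^{-2\kappa y}y^k$ shows that $\kappa\in\cK_1$. If $k\ge1$, the coefficient of $e^{-2\kappa y}y^{k-1}$ then shows that $x\cL\subset\cL$.

For any $\kappa_1,\dots,\kappa_m\in\cK_1$ there is a polynomial $p\ne0$ such that all functions $e^{2\kappa_ix}p(D)a$ lie in $\C[D]a$. Suppose that $x\cL\subset\cL$. Then $a$ satisfies an equation of some order $n$ with coefficients in $\C[x]$, and any $n+1$ elements of $\C[D]a$ are linearly dependent over $\C[x]$. Distinct exponentials are independent over $\C[x]$. Thus the group $\cK_1$ is finite, and hence trivial. If $0\ne\kappa\in\cK_1$, the same argument over $\C[e^{\pm2\kappa x}]$ shows that $\cK_1/\kappa\Z$ is finite. We have obtained

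\begin{lemma}\label{dich}
The group $\cK_1$ is cyclic. If $x\cL\subset\cL$, then $\cK_1=\{0\}$ and all weakly commuting operators have polynomial coefficients. Otherwise their coefficients are linear combinations of the functions $e^{2\kappa x}$, $\kappa\in\cK_1$.
\end{lemma}

{\bf 2.3.}
We now derive equation \eqref{main}. For $L=\sum_{k\le n}P_k(D)x^k$ with $P_n\ne0$, identity \eqref{ker} reads
\begin{equation}\label{kp}
\sum_kP_k(D_z)\big((z-y)^ka(z)\big)=\sum_ky^kP_k(-D_z)a(z),\qquad z>0,\ y\in\C .
\end{equation}
Let $n\ge1$. The coefficient of $y^n$ gives $P_n(-\lambda)=(-1)^nP_n(\lambda)$. The coefficient of $y^{n-1}$ gives $R(D)(xa)+S(D)a=0$, where $R=nP_n$ and $S(\lambda)=P_{n-1}(\lambda)+(-1)^nP_{n-1}(-\lambda)$. These polynomials have the same parity. Applying $D$ if they are odd, we get \eqref{main} with $\kappa=0$.

Conversely, let $R(D)(xa)+S(D)a=0$ with $R,S$ of the same parity, and put
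\begin{equation}\label{H}
H_{R,S}=xR(D)x+\tfrac12\big(xS(D)+S(D)x\big).
\end{equation}
Then $(H_{R,S})_xa(x+y)=\big(-xyR(D)a+\frac12S'(D)a\big)(x+y)$, which is symmetric in $x,y$. Hence $H_{R,S}A=\pm AH_{R,S}$ on $\cD_0$, with the plus sign for even $R,S$.

For a finite sum $L=\sum_\kappa e^{\kappa x}\ell_\kappa(D)e^{\kappa x}$ we compare in \eqref{ker} the coefficients of $e^{\kappa(x-y)}$ at fixed $x+y$. This shows that \eqref{ker} is equivalent to the relations
\begin{equation}\label{ke}
\ell_\kappa(D)(e^{\kappa x}a)=\ell_{-\kappa}(-D)(e^{-\kappa x}a)\quad\text{for all }\kappa .
\end{equation}
Let $\ell_\kappa\ne0$ for some $\kappa\ne0$. We add and subtract the relations for $\kappa$ and $-\kappa$, and apply $D$ to the combination containing odd polynomials. This gives at least one non-trivial equation
\begin{equation}\label{PQ}
P(D)(e^{\kappa x}a)=Q(D)(e^{-\kappa x}a)
\end{equation}
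with even $P,Q$. It is equation \eqref{main} with $P=\kappa^{-1}R+S$, $Q=\kappa^{-1}R-S$. Conversely, the operator \eqref{LRS} differs from
\[
(4\kappa)^{-1}\big(e^{\kappa x}P(D)e^{\kappa x}+e^{-\kappa x}Q(D)e^{-\kappa x}\big)
\]
by an even function of $D$, so it satisfies \eqref{ke} if \eqref{PQ} holds. This establishes

\begin{theorem}\label{weak}
The operator $A$ commutes weakly with a differential operator with non-constant coefficients if and only if $a$ satisfies an equation \eqref{main}. In this case $A$ commutes weakly with $L_{R,S}$.
\end{theorem}

For $\kappa\in\cK_1$ define a rational function by $[e^{\kappa x}a]=h^{\kappa}(D)[e^{-\kappa x}a]$. By \eqref{rel},
\begin{equation}\label{coc}
h^{\kappa+\kappa'}(\lambda)=h^\kappa(\lambda-\kappa')h^{\kappa'}(\lambda+\kappa)=h^\kappa(\lambda+\kappa')h^{\kappa'}(\lambda-\kappa).
\end{equation}
Also $h^{-\kappa}=1/h^\kappa$. So the numbers $\kappa$ for which $h^\kappa$ is even form a subgroup $\cK$ of $\cK_1$. Its non-zero elements are the $\kappa\neq0$ for which an equation \eqref{main} holds.

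Given an equation \eqref{main}, we call an operator \emph{admissible} if its coefficients belong to $\C[x]$ (for $\kappa=0$) or to $\C[e^{\pm2\kappa x}]$ (for $\kappa\ne0$). If $\kappa=0$, or if $\kappa$ generates $\cK$, then every weakly commuting operator is admissible.

\medskip
{\bf 2.4.}
Next we take the point $x=0$ into account. Let $f_+$ be the extension of $f\in\cD$ by zero. Then $Lf_+=(Lf)_++\sum_j\beta_j(f)\delta^{(j)}$, and \eqref{ker} implies $LAf-ALf=\sum_j(-1)^j\beta_j(f)a^{(j)}$. So a weakly commuting $L$ commutes with $A$ exactly when all $\beta_j$ vanish, that is, when
\begin{equation}\label{nb}
\int_0^\infty (Lf)g\,dx=\int_0^\infty fL^\top g\,dx,\qquad f,g\in\cD .
\end{equation}
In particular, if a non-scalar $L$ commutes with $A$, then so does the non-scalar symmetric operator $L^\top L$.

Put $b_\nu=x_+^\nu/\nu!$ and $b_{-1-\nu}=\delta^{(\nu)}$ for $\nu\ge0$. Then $Db_\nu=b_{\nu-1}$ and $xb_\nu=(\nu+1)b_{\nu+1}$ for all $\nu\in\Z$. Let $\cB$ be the space of formal series in the $b_\nu$ with finitely many negative indices, and let $\cB_+$ consist of the series with no negative indices. Power series in $x$ and in $D^{-1}$ act on $\cB$ and preserve $\cB_+$. Condition \eqref{nb} means that $L\cB_+\subset\cB_+$.

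Suppose that this holds, that $L$ has order $n$, and that $c_n$ vanishes at $0$ to order $i<n$. The coefficient of $b_{\nu-n+i}$ in $Lb_\nu$ is a polynomial in $\nu$ of degree exactly $i$. It vanishes for $\nu=0,\dots,n-i-1$, whence $i\ge n-i$. We have proved

\begin{lemma}\label{bd}
A weakly commuting operator $L$ of order $n$ commutes with $A$ if and only if it preserves $\cB_+$. In this case its leading coefficient vanishes at $x=0$ to order at least $n/2$.
\end{lemma}

The operators $D^jcD^j$ with $c(x)=O(x^j)$ preserve $\cB_+$. Since $\varphi'^2=1+\kappa^2\varphi^2$, we have
\begin{equation}\label{id}
\begin{gathered}
\varphi D^4\varphi+2D^2=D^2\varphi^2D^2+2\kappa^2D\varphi^2D+\kappa^4\varphi^2,\qquad
\varphi D^2\varphi=D\varphi^2D+\kappa^2\varphi^2,\\
\tfrac12(\varphi D^2\varphi'+\varphi'D^2\varphi)=D\varphi\varphi'D+\kappa^2\varphi\varphi' .
\end{gathered}
\end{equation}
Together with Theorem~\ref{weak} this yields

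\begin{proposition}\label{four}
If $a$ satisfies \eqref{main}, \eqref{deg}, then $A$ commutes with $L_{R,S}$.
\end{proposition}

{\bf 2.5.}
Let us show that \eqref{nb} cannot be avoided in spectral applications. Suppose that $A$ is bounded in $L^2(\R_+)$ and that $A\mathbf L\subset\mathbf LA$ for a self-adjoint extension $\mathbf L$ of $L|_{\cD_0}$. Then $L$ commutes weakly with $A$. Let $\{u,v\}_L$ be the Lagrange form, whose derivative is $(Lu)\bar v-u\overline{Lv}$. By Lemma~\ref{coef}, $L^{(m)}Af\in L^2(\R_+)$ for $f\in\cD_0$. Hence the limits
\[
B_m(f,g)=\lim_{x\to\infty}\{Af,Ag\}_{L^{(m)}}(x),\qquad f,g\in\cD_0,
\]
exist. We have $D\{u,v\}_L=\{u,v\}_{L'}+\{u',v\}_L+\{u,v'\}_L$ and $(Af)'=-Af'$. If a function and its derivative both have finite limits at infinity, the second limit is zero. Therefore $B_{m+1}(f,g)=B_m(f',g)+B_m(f,g')$.

Since $Af$ and $Ag$ lie in the domain of $\mathbf L$, we have $B_0(f,g)=\{Af,Ag\}_L(0)$. So $B_0$ has the kernel $\Pi(\partial_y,\partial_z)\,a(y)\overline{a(z)}$, where the polynomial $\Pi$ represents the Lagrange form at $0$. Then $B_m$ corresponds to the polynomial $(-\lambda_1-\lambda_2)^m\Pi(\lambda_1,\lambda_2)$. The operators $L^{(m)}$, and hence the forms $B_m$, are linearly dependent over $\R$, while the functions $a^{(j)}(y)\overline{a^{(k)}(z)}$ are independent. It follows that $\Pi=0$, which is \eqref{nb}.

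\begin{proposition}\label{sa}
If $A$ is bounded and commutes with a self-adjoint extension of $L|_{\cD_0}$, then $LAf=ALf$ for all $f\in\cD$.
\end{proposition}

\section{Top coefficients}

{\bf 3.1.}
From now on we fix an equation \eqref{main}. We first expand weakly commuting operators in powers of one model operator. Let $\Psi$ be the algebra of finite sums
\[
\sum_{k\ge0}P_k(D)x^k\quad(\kappa=0),\qquad\sum_{k\in\Z}e^{k\kappa x}\ell_k(D)e^{k\kappa x}\quad(\kappa\ne0),
\]
where $P_k,\ell_k$ are formal Laurent series in $\lambda^{-1}$ and multiplication follows \eqref{rel}. The degree of a series is its highest exponent. Order in $D$, leading coefficient and transposition are defined as for differential operators, and $\Psi$ acts on $\cB$.

Let $\kappa=0$. Put $s=S/R$, so that $x[a]=-s(D)[a]$. The formulas $\tau D=-D$, $\tau x=-x-s(D)$ define an automorphism of $\Psi$, and $\tau^2=1$ because $s$ is even. With $\partial=d/d\lambda$ we set
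\[
\widehat L=\sum P_k(\lambda)(-\partial)^k,\qquad \check L=\sum P_k(-\lambda)\partial^k .
\]
Let $\sigma\neq0$ solve $\sigma'=s\sigma$. Then $\widehat{\tau L}=\sigma\check L\sigma^{-1}$. The map $r(D)[a]\mapsto r\sigma$ carries $D$ to $\lambda$ and $x$ to $-\partial$. It turns \eqref{kp} into $\widehat L(\sigma e^{\lambda y})=\sigma\check Le^{\lambda y}$, that is, into $\tau L=L$.

Let $\kappa\ne0$. Put $h=h^\kappa=Q/P$ and $h_k=h^{k\kappa}$. By \eqref{coc},
\begin{equation}\label{hk}
h_k(\lambda)=\prod_{j\in J_k}h(\lambda-j\kappa),\qquad J_k=\{1-k,3-k,\dots,k-1\},\quad k\ge1 .
\end{equation}
Define an automorphism by $\tau D=-D$, $\tau(e^{2\kappa x})=e^{-\kappa x}h(D)e^{-\kappa x}$. It sends $e^{k\kappa x}\ell(D)e^{k\kappa x}$ to $e^{-k\kappa x}h_k(D)\ell(-D)e^{-k\kappa x}$. So \eqref{ke} again implies $\tau L=L$.

Now let $0\neq L=L^\top=\tau L\in\Psi$. For $\kappa=0$ the last non-zero coefficient $P_n$ is even and also has the parity of $n$. Thus $n=2N$. For $\kappa\ne0$ all $\ell_k$ are even and $\ell_{-k}=h_k\ell_k$; let $N$ be the largest index with $\ell_N\ne0$. We call $N$ the \emph{level} of $L$, and $P_{2N}$, respectively $\ell_N$, its \emph{top coefficient}.

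Multiply $R$ and $S$ by a common power $\lambda^{2m}$, $m\in\Z$, so that $\max(\deg R-4,\deg S-2)=0$. Let $G\in\Psi$ be the corresponding operator \eqref{LRS}. It is symmetric and $\tau G=G$; for $\kappa=0$ this follows from $H_{R,S}=(x+s/2)R(x+s/2)-Rs^2/4$. It has level one and preserves $\cB_+$ by \eqref{id}. Its order is
\[
\vartheta=4\ \text{ if }\deg S<\deg R,\qquad\vartheta=2\ \text{ otherwise},
\]
and its leading coefficient $\psi(x)$ has at $x=0$ a zero of order exactly $\vartheta/2$. The degree of its top coefficient is the even number
\begin{equation}\label{rho}
\rho=4-\max(0,\deg s+2)\quad(\kappa=0),\qquad\rho=\vartheta-\max(0,\deg h)\quad(\kappa\ne0).
\end{equation}

The top coefficient of $G^k$ has degree $\rho k$. Passing to $\frac12(r(D)G^k+G^kr(D))$ multiplies it by $\frac12(r(\lambda+k\kappa)+r(\lambda-k\kappa))$. This averaging is a bijection of the even Laurent series which preserves degrees. By induction on the level, each $L=L^\top=\tau L$ has a unique expansion
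\begin{equation}\label{expn}
L=\tfrac12\sum_{k=0}^N\big(r_k(D)G^k+G^kr_k(D)\big)
\end{equation}
with even series $r_k$. The top coefficient of $L$ has degree $\deg r_N+\rho N$.

\medskip
{\bf 3.2.}
Let $\cS_N$ be the space of admissible symmetric differential operators of level at most $N$ which commute weakly with $A$. Their coefficients $P_{2N}$, respectively $\ell_N$, form an ideal in $\C[\lambda^2]$. For $\kappa=0$ this is seen by considering $D^2L+LD^2$, and for $\kappa\ne0$ it follows from \eqref{ke}. The ideal is non-zero since $L_{R,S}^N\in\cS_N$. Let $n_N$ be the degree of its generator.

Suppose that a non-scalar operator \eqref{expn} commutes with $A$. Put $n=\max_k(\deg r_k+\vartheta k)$, and let $k_0$ be the least index at which the maximum is attained. The coefficient of $D^n$ in $L$ is a linear combination of the powers $\psi^k$, $k\ge k_0$, in which $\psi^{k_0}$ is present. So $L$ has order $n$, and Lemma~\ref{bd} gives $n\le\vartheta k_0\le\vartheta N$. Hence $N\ge1$ and $\deg r_N\le0$, that is, $n_N\le\rho N$.

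In the other direction, let $\Theta:\cS_N\to(\lambda^2\C[\lambda^2])^{N+1}$ assign to $L$ the parts of $r_0,\dots,r_N$ containing positive powers of $\lambda$. If $\Theta L=0$, then $L$ preserves $\cB_+$, so it commutes with $A$. The map $\Theta$ is triangular with respect to the filtration by level. Its $k$-th diagonal block sends top coefficients of degree $n_k+2j$ to polynomials of degree $n_k-\rho k+2j$ for all large $j$. This block therefore has index $1+(\rho k-n_k)/2$. Adding the indices, we obtain

\begin{proposition}\label{crit}
{\rm(i)} If $A$ commutes with a non-scalar admissible operator, then $n_N\le\rho N$ for some $N\ge1$.

{\rm(ii)} The admissible operators of order at most $\vartheta N$ commuting with $A$ form a space of dimension at least $\sum_{k=0}^N\big(1+(\rho k-n_k)/2\big)$. In particular, non-scalar commuting operators exist if $n_N\le\rho N$ for all large $N$.
\end{proposition}

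\section{Polynomial coefficients}

{\bf 4.1.}
Let $\kappa=0$. We express weak commutation through the Laplace transform of $a$, which we define without growth assumptions. Let $\tilde a=a$ on $[1,\infty)$ and $\tilde a=0$ elsewhere. Then $R(D)(x\tilde a)+S(D)\tilde a=q(D)\delta_1$, where $q$ is a polynomial and $\delta_1$ is the unit mass at $x=1$. Let $W$ be a multivalued analytic solution of
\begin{equation}\label{W}
-RW'+SW=q(\lambda)e^{-\lambda}.
\end{equation}
It is determined up to a multiple of $\sigma$. If $a$ and its derivatives grow at most exponentially, one can take $W=\int_1^\infty e^{-\lambda x}a(x)\,dx$.

Every $p(D)\ne0$ is bijective on the distributions supported in $[1,\infty)$. The sum $\C(D)\tilde a+\C(D)\delta_1$ is direct and is invariant under multiplication by $x$. By \eqref{W}, the map
\begin{equation}\label{hom}
r_1(D)\tilde a+r_2(D)\delta_1\mapsto r_1W+r_2e^{-\lambda}
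\end{equation}
carries $D$ to $\lambda$ and $x$ to $-\partial$.

Let $M$ have polynomial coefficients, and let $M\tilde a=r_1(D)\tilde a+r_2(D)\delta_1$. Then $[Ma]=r_1(D)[a]$ and $\widehat M\sigma=r_1\sigma$. An exponential polynomial vanishing on a half-line is zero. Therefore $Ma=0$ if and only if $r_1=0$ and $r_2$ is a polynomial, that is, $\widehat M\sigma=0$ and $\widehat MW$ is entire. Applying this to \eqref{kp}, we see that $L$ commutes weakly with $A$ if and only if
\begin{equation}\label{LW}
\widehat L\sigma=\sigma\check L\quad\text{and the operator }\widehat LW-W\check L\text{ has entire coefficients}.
\end{equation}
Here $\sigma$ and $W$ act by multiplication. Under the first condition alone, the coefficients of $\widehat LW-W\check L$ are rational multiples of $e^{-\lambda}$. They are the same for all solutions of \eqref{W}, including formal ones.

We assign a weight $w_\mu$ to each $\mu\in\C$ and write $\zeta=\lambda-\mu$. Call $\mu$ \emph{essential} if $\sigma$ is not meromorphic at $\mu$. This means that $s$ has at $\mu$ a multiple pole, or a simple pole with non-integer residue. We let $w_\mu$ be the order of this pole. At an essential point, \eqref{W} has exactly one solution in formal Laurent series in $\zeta$.

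Since $\sigma(\lambda)\sigma(-\lambda)$ is constant, the essential points form a symmetric set. Near any other point
\[
u_\mu:=W/\sigma=c_\mu\log\zeta+\text{a meromorphic function}.
\]
Call such a point \emph{logarithmic}, and put $w_\mu=1$, if $c_\mu\ne0$ or $c_{-\mu}\ne0$. Otherwise put $w_\mu=0$. Finally, set
\[
w_\infty=\max(0,\deg s+2)=4-\rho,\qquad w(a)=w_\infty+\sum_{\mu\in\C}w_\mu .
\]
We say that $a$ is \emph{tame} if the following conditions hold.
\begin{enumerate}
\item[(a)] At each essential point the formal solution of \eqref{W} has no pole.
\item[(b)] If $w_\mu=0$, then $\sigma$, $1/\sigma$ and $W$ are holomorphic at $\mu$.
\item[(c)] If $c_\mu\ne0$, then $\sigma$ and $c_\mu u_{-\mu}(-\lambda)-c_{-\mu}u_\mu(\lambda)$ are holomorphic at $\mu$.
\end{enumerate}

{\bf 4.2.}
Let $L\in\cS_N$ have level $N\ge1$. We claim that
\begin{equation}\label{low}
\ord_\mu P_{2N}\ge Nw_\mu\quad\text{for all }\mu\in\C,
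\end{equation}
and that equality for all $\mu$ implies that $a$ is tame.

Put $\cO=\C[[\zeta]]$ and $K=\C((\zeta))$. The \emph{depth} of an operator is the largest value of $j-i$ among its monomials $\zeta^i\partial^j$. The monomials attaining this value form its \emph{principal part}. By \eqref{LW}, the operator $\widehat L$ preserves $\cO$, $\sigma\cO$ and $\cO+W\cO$. At essential points $W$ denotes the formal solution. Note that an operator with principal part $c\partial^k$, $k\geq1$, can preserve $\zeta^j\cO$ only if $j=0$.

\emph{Points of weight zero.} Here \eqref{low} is trivial. In the case of equality the principal part of $\widehat L$ is $c\partial^{2N}$, which gives (b).

\emph{Multiple poles of $s$.} Write $s=S_0/R_0$ with coprime even polynomials, and let $H=H_{R_0,S_0}$. As in \eqref{expn}, $L=\frac12\sum(r_kH^k+H^kr_k)$, now with rational $r_k$. Put $o_k=\ord_\mu r_k$. The principal part of $\widehat H$ is $-S_0(\mu)\partial$. Let $k$ be the largest index maximizing $k-o_k$. Then the highest term of the principal part of $\widehat L$ is $c\zeta^{o_k}\partial^k$, so $o_k\ge0$. Hence $N-o_N\le k-o_k\le N$. This gives $o_N\ge0$, which is \eqref{low} because $P_{2N}=r_NR_0^N$. If $o_N=0$, the principal part has order $N$, depth $N$ and no poles. It is then $c\partial^N$, which gives (a).

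\emph{Points of weight one.} Let $v=\sigma$ at an essential point and $v=\log\zeta$ at a logarithmic one. In the second case we may assume $c_\mu\ne0$, since $P_{2N}$ is even. By a lattice we mean an $\cO$-submodule of $K+Kv$ generated by a $K$-basis. Put $\Lambda_0=\cO+\cO v$. The operator $\widehat L$ has an invariant lattice, namely $\cO+\sigma\cO$ in the first case and $\cO+W\cO$ in the second.

Let $k$ be the depth of $\widehat L$, so that $k\ge2N-\ord_\mu P_{2N}$. The principal part is $\zeta^{-k}\pi(\zeta\partial)$ with a polynomial $\pi\ne0$. Hence $\widehat L$ maps $\zeta^M\Lambda_0$ bijectively onto $\zeta^{M-k}\Lambda_0$ for large $M$. So it has index $2k$ on every invariant lattice. Its kernel has dimension at most $2N$. Thus $k\le N$, and \eqref{low} follows.

In the case of equality $k=N$. The same count then shows that $\widehat L-z$ is surjective on every invariant lattice, for every $z\in\C$. An invariant lattice therefore has no proper invariant sublattice, for $\widehat L$ would have an eigenvalue on the finite-dimensional quotient. The intersection of two lattices is a lattice, so the invariant lattice is unique. At an essential point this gives $\cO+W\cO+\sigma\cO=\cO+\sigma\cO$, which is (a).

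At a logarithmic point put $u=u_\mu$ and $\check u(\lambda)=u_{-\mu}(-\lambda)$. Let $B=\widehat L$, where $L=\tau L$ has rational coefficients $P_k$. Using the reflection $\lambda\mapsto-\lambda$, we see that $\widehat L$ and $\widehat LW-W\check L$ have no poles at $\pm\mu$ if and only if
\begin{equation}\label{loc}
B,\quad\sigma^{-1}B\sigma,\quad[B,u]\sigma,\quad\sigma^{-1}[B,\check u]\quad\text{have no poles at }\mu .
\end{equation}
So our operator $\widehat L$ also preserves $\sigma\cO+\check u\cO$. By uniqueness this module is contained in $\cO+\sigma u\cO$. Hence $\sigma\in\cO$ and $\check u=f_0+\sigma uf_1$ with $f_0,f_1\in\cO$. Comparing the logarithmic terms, we get $c_\mu\check u-c_{-\mu}u=c_\mu f_0$. This is (c), and the claim is proved.

Summing \eqref{low} over $\mu$, we find that $n_N-\rho N\ge(w(a)-4)N$. Therefore we have

\begin{lemma}\label{nec}
If $n_N\le\rho N$ for some $N\ge1$, then either $w(a)\le3$, or $w(a)=4$ and $a$ is tame.
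\end{lemma}

{\bf 4.3.}
Next we reduce $a$ to a normal form. Let $a$ and $a_0$ be related by \eqref{Dar}, and put $r(\lambda)=p(\lambda)/p(-\lambda)$. Then $\tilde a_0=r(D)\tilde a+r_2(D)\delta_1$ with rational $r_2$. By \eqref{hom}, the functions attached to $a_0$ are $r\sigma$ and $rW+r_2e^{-\lambda}$. The function $s$ is replaced by $s_1=s+r'/r$. Here $r'/r$ is even, is $O(\lambda^{-2})$, and has only simple poles with integer residues. So equivalent kernels have the same weights $w_\mu$ and $w_\infty$.

Choose $p$ whose zeros, with multiplicities, are the non-essential poles of $\sigma$. Then $s_1$ has poles at the essential points only. Write $s_1=S_1/R_1$ with coprime even polynomials. We have $R_1(D)(xa_0)+S_1(D)a_0=g\in\cE$.

If $R_1(\mu)=0$, the operator $R_1(D)x+S_1(D)$ is triangular on the functions $x^je^{\mu x}$, with diagonal entries $(j+1)R_1'(\mu)+S_1(\mu)\ne0$. If $R_1(\mu)\ne0$, it raises the degree in $x$ by exactly one. Adding an element of $\cE$ to $a_0$, we may thus assume that $g=\sum g_\mu e^{\mu x}$, the sum being over non-essential points. For $a_0$, equation \eqref{W} then reduces to
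\[
-R_1W'+S_1W=e^{-\lambda}\Big(\text{a polynomial}+\sum g_\mu e^\mu(\lambda-\mu)^{-1}\Big).
\]
Hence $g_\mu\ne0$ exactly when $c_\mu\ne0$. Multiply $R_1$ and $S_1$ by the product of $\lambda-\mu$ over all logarithmic points. We get polynomials $R_2,S_2$, both with the parity of $w(a)$, such that
\[
R_2(D)(xa_0)+S_2(D)a_0=0,\qquad\deg R_2=w(a)-w_\infty,\quad\deg S_2\le w(a)-2 .
\]
If they are odd, we apply $D$ to bring this equation to the form \eqref{main}.

The modified kernel $a_0$ still satisfies \eqref{Dar}, with $p$ multiplied by an even polynomial. Let $A_0$ be its Hankel operator. On $\cD_0$ we have $p(D)A=Ap(-D)=p(-D)A_0=A_0p(D)$. By subs.~2.3 it follows that $p(-D)H_{R_2,S_2}^N\,p(D)\in\cS_N$ for even $N$. Also $n_{N+1}\le n_N+n_1$, as symmetrized products show. This proves

\begin{lemma}\label{nf}
We have $n_N-\rho N\le(w(a)-4)N+O(1)$. If $w(a)\le4$, then $a$ is equivalent to a solution of \eqref{main}, \eqref{deg}.
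\end{lemma}

{\bf 4.4.}
It remains to consider tame kernels with $w(a)=4$. We show that $n_N=\rho N$ for large $N$. The top coefficients form an ideal, so it suffices to find, for each $\mu$ separately, an operator in $\cS_N$ with $\ord_\mu P_{2N}=Nw_\mu$.

It is even enough to find $L=\tau L$ of degree $2N$ in $x$, with rational $P_k$ and this value of $\ord_\mu P_{2N}$, such that $\widehat L$ and $\widehat LW-W\check L$ have no poles at $\pm\mu$. Indeed, the other poles are removed by multiplying by an even polynomial not vanishing at $\mu$. After that we pass to $L+L^\top$. If $\mu$ is not logarithmic, the operator $H^N_{R_0,S_0}$ has the required properties by (a) and (b).

Let $\mu$ be logarithmic, with $c_\mu\ne0$. Since $w(a)$ is even, $\mu\ne0$. We shall construct, for all large $N$, a meromorphic operator $B$ near $\mu$ which satisfies \eqref{loc}, has order $2N$, and whose leading coefficient has a zero of order $N$. Given $B$, we choose $M$ of degree at most $2N$ in $x$, with polynomial coefficients, such that $\widehat M$ agrees with $B$ to high order at $\mu$ and vanishes to high order at $-\mu$. Then $L=M+\tau M$ is as required.

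By (c), $\beta=\ord_\mu\sigma\ge0$. Put $\Lambda=\cO+\sigma u\cO$ and $\Lambda_0=\cO+\cO\log\zeta$. For large $m$ we have $\Lambda=U+\zeta^m\Lambda_0$, where $U$ is spanned by the $n=2m-\beta$ functions
\[
\zeta^j\quad(0\le j<m),\qquad\zeta^ju\quad(\beta\le j<m).
\]
The space $U$ is invariant under monodromy and consists of functions of moderate growth. By Fuchs' theorem, the monic operator with kernel $U$, multiplied by $\zeta^n$, is a polynomial in $\zeta\partial$ with holomorphic coefficients. Dividing it by $\zeta^m$, we get an operator $E=\zeta^{m-\beta}\partial^n+\cdots$ with $E\Lambda\subset\Lambda_0$.

Consider the bilinear form
\[
\langle f_0+f_1\log\zeta,\;g_0+g_1\log\zeta\rangle=\operatorname{Res}_{\zeta=0}(f_0g_1-f_1g_0).
\]
With respect to it $\partial$ is skew-symmetric, $\Lambda_0^\perp=\Lambda_0$ and $\Lambda^\perp=\sigma^{-1}\Lambda$. So the formal transpose $E^\top$ in the variable $\zeta$ satisfies $\sigma E^\top\Lambda_0\subset\Lambda$. Since $\partial\zeta\partial$ preserves $\Lambda_0$, the operators
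\[
B_j=\sigma E^\top(\partial\zeta\partial)^jE,\qquad j\ge0,
\]
preserve $\Lambda$. This gives the first three conditions \eqref{loc}. The order of $B_j$ is $2(n+j)$, and its leading coefficient has a zero of order $\beta+2(m-\beta)+j=n+j$.

If $c_{-\mu}\ne0$, condition (c) at $\pm\mu$ shows that $\beta=0$ and $\check u\in\C u+\cO$. So $B_j$ satisfies the last condition \eqref{loc} as well. If $c_{-\mu}=0$, then $\check u\in\cO$. In this case we replace $B_j$ by $\chi(B_0)B_j$, where $\chi$ is the characteristic polynomial of $B_0$ on $\cO/\sigma\cO$. The new operator maps $\cO$ into $\sigma\cO$, which gives the last condition. Its leading coefficient still vanishes to half its order. The construction is complete.

Combining this with Proposition~\ref{crit} and Lemmas~\ref{nec} and \ref{nf}, we get the exact criterion for $\kappa=0$.

\begin{theorem}\label{pol}
Let $a$ satisfy \eqref{main} with $\kappa=0$. Then $A$ commutes with a non-scalar differential operator if and only if either $w(a)\le3$, or $w(a)=4$ and $a$ is tame.
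\end{theorem}

\section{Exponential coefficients}

{\bf 5.1.}
Let $\kappa\ne0$. We first show that the two conditions of Proposition~\ref{crit} coincide. For $\mu-\nu\in2\kappa\Z$, let $m(\mu,\nu)$ be the least value of $\ord_0q$ over the polynomials $q\ne0$ such that
\[
q(D)(e^{-\mu x}a)\in\C[D](e^{-\nu x}a).
\]
Multiplying polynomials, we get the triangle inequality $m(\mu,\nu)\le m(\mu,\xi)+m(\xi,\nu)$. It also holds for $m^*(\mu,\nu)=\max\big(m(\mu,\nu),m(-\nu,-\mu)\big)$.

Let $F_N$ generate the ideal of polynomials $F$ with $F(D)(e^{N\kappa x}a)\in\C[D](e^{-N\kappa x}a)$. By \eqref{rel}, $\ord_\lambda F_N=m(\lambda-N\kappa,\lambda+N\kappa)$. By \eqref{ke}, the top coefficients of level $N$ are the even multiples of $F_N$. So if $l_N$ is the degree of the least common multiple of $F_N(\lambda)$ and $F_N(-\lambda)$, then
\begin{equation}\label{lN}
l_N=\sum_{\mu\in\C}m^*(\mu,\mu+2N\kappa),\qquad n_N=2\lceil l_N/2\rceil .
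\end{equation}
The sequence $l_N$ is subadditive. Since $\rho$ is even, $n_N\le\rho N$ is equivalent to $l_N\le\rho N$.

Equation \eqref{PQ} shows that $m(\mu,\mu\pm2\kappa)=0$ for all but finitely many $\mu$. Order each class $C\in\C/2\kappa\Z$ in the direction of $\kappa$. By the triangle inequality, $m(\mu,\nu)$ does not change when $\mu$ or $\nu$ moves within a sufficiently remote tail of its class. Let $m_C$ be its value for $\mu$ far to the left and $\nu$ far to the right in the class $C+\kappa$. Counting the terms in \eqref{lN}, we find that
\begin{equation}\label{aff}
l_N=\omega N+\text{const}\quad\text{for large }N,\qquad\omega=\sum_C\max(m_C,m_{-C}).
\end{equation}

If $l_N\le\rho N$ for one $N$, this holds for all its multiples by subadditivity. By \eqref{aff} it then holds for all large $N$. Finally, the least order of an equation \eqref{PQ} with parameter $N\kappa$ is $n_N+N\max(0,\deg h)$. In view of \eqref{rho}, Proposition~\ref{crit} takes the following form.

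\begin{theorem}\label{exp}
Let $a$ satisfy \eqref{main} with $\kappa\ne0$. Put $\vartheta=4$ if $\deg S<\deg R$, and $\vartheta=2$ otherwise. Then $A$ commutes with a non-scalar admissible operator if and only if, for some $N\ge1$, the kernel $a$ satisfies an equation \eqref{main} of order at most $\vartheta N$ with $N\kappa$ in place of $\kappa$. If $\kappa$ generates $\cK$, the word ``admissible'' can be omitted.
\end{theorem}

{\bf 5.2.}
We now compute $\omega$ by passing to a normal form. Kernels $a$ and $a_0$ are equivalent exactly when $[a_0]=r(D)[a]$ with $r(\lambda)=p(\lambda)/p(-\lambda)$. Such a transformation multiplies $h$ by the even function $r(\lambda-\kappa)/r(\lambda+\kappa)$. It preserves $\rho$, because $\vartheta=4$ if and only if $h(\infty)=1$. It preserves the total order of $h$ on each class. It also preserves the numbers $m_C$: by \eqref{Dar}, $m(\mu,\nu)$ is unchanged if $p(\pm\mu)p(\pm\nu)\ne0$.

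The choice $r=(\lambda-\mu-\kappa)/(\lambda+\mu+\kappa)$ multiplies $h$ by $(\lambda^2-(\mu+2\kappa)^2)/(\lambda^2-\mu^2)$. So pairs $\pm\mu$ of zeros or poles of $h$ can be moved freely within their classes. The only classes with $C=-C$ are those of $0$ and $\kappa$; we label them by $0$ and $\kappa$. In the other classes we fix points $\mu_C=-\mu_{-C}$, and we put $\mu_0=0$. Let us move all zeros and poles of $h$ to these points and to $\pm\kappa$. We get
\begin{equation}\label{nfe}
P(D)(e^{\kappa x}a_0)-Q(D)(e^{-\kappa x}a_0)=g\in\cE,
\end{equation}
where $P$ and $Q$ are even and no class contains zeros of both. Put $\mu_\kappa=\kappa$ if $Q(\kappa)\ne0$, and $\mu_\kappa=-\kappa$ otherwise. Then
\begin{equation}\label{nz}
P(\mu_C+2k\kappa)\ne0,\qquad Q(\mu_C-2k\kappa)\ne0\qquad\text{for all $C$ and }k\ge1 .
\end{equation}

The operators $P(D)$ and $Q(D)$ are surjective on each space $\C[x]e^{\mu x}$. Adding elements of $\cE$ to $a_0$, we can therefore shift any exponent of $g$ by $\pm2\kappa$. Thus we may assume that $g=\sum_Cg_C(x)e^{\mu_Cx}$. Put $\varepsilon_C=\deg g_C+1$, with $\varepsilon_C=0$ if $g_C=0$. Let $\pi_C=\pi_{-C}$ be the number of zeros of $P$ in $C$.

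Write $P_j=P(D-j\kappa)$ and $Q_j=Q(D-j\kappa)$, with indices in the set $J_N$ from \eqref{hk}. Multiplying \eqref{nfe} by $e^{j\kappa x}$ and telescoping, we obtain
\[
\Big(\prod_jP_j\Big)(e^{N\kappa x}a_0)-\Big(\prod_jQ_j\Big)(e^{-N\kappa x}a_0)=\sum_j\Big(\prod_{i<j}P_i\prod_{i>j}Q_i\Big)(e^{j\kappa x}g).
\]
The two products on the left are coprime. So for $a_0$ the polynomial $F_N$ is $\prod_jP(\lambda-j\kappa)$ times the minimal annihilator of the right-hand side. The exponents $\mu_C+j\kappa$ are distinct, and by \eqref{nz} each is a zero of this annihilator of multiplicity $\varepsilon_C$. Counting the zeros of $F_N$ in each class, we conclude that
\begin{equation}\label{om}
m_C=\pi_C+\varepsilon_C,\qquad\omega=\deg P+\sum_C\max(\varepsilon_C,\varepsilon_{-C}).
\end{equation}

{\bf 5.3.}
The class of $\kappa$ makes an additional contribution to $l_N$. We claim that, for the original kernel $a$,
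\begin{equation}\label{strict}
l_N\ge\omega N+\varepsilon_\kappa,\qquad N\ge1 .
\end{equation}
Split each class $C+\kappa$ in \eqref{lN} into $N$ progressions of step $2N\kappa$. By the triangle inequality, each contributes at least $\max(m_C,m_{-C})$. The progression through $0$ belongs to the class with label $C=\kappa$. It contributes at least $m^*(-\nu,0)+m^*(0,\nu)=2m^*(0,\nu)$, where $\nu=2k\kappa$ and $k$ is a large multiple of $N$.

We have $[e^{\nu x}a]=h_k(D-k\kappa)[a]$. Put $v=-\ord_{-k\kappa}h_k$. By \eqref{hk} and the evenness of $h$, the number $-2v$ is the total order of $h$ on the class of $\kappa$. Hence $2\max(v,0)=\pi_\kappa$.

Take relations $q(D)(e^{\nu x}a)=q_1(D)a$ and $q_2(D)a\in\C[D](e^{-\nu x}a)$ with $\ord_0q=m(-\nu,0)$ and $\ord_0q_2=m(0,\nu)$. Then $\ord_0q_1=m(-\nu,0)-v$. Multiplying the first relation by $q_2/\gcd(q_1,q_2)$, we get
\[
m_\kappa=m(-\nu,\nu)\le\max\big(m(-\nu,0),\,m(0,\nu)+v\big)\le m^*(0,\nu)+\pi_\kappa/2 .
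\]
So $2m^*(0,\nu)\ge2m_\kappa-\pi_\kappa=m_\kappa+\varepsilon_\kappa$, which proves \eqref{strict}.

Suppose now that $l_N\le\rho N$ for some $N$. Then $\omega\le\rho$, and $\omega<\rho$ if $\varepsilon_\kappa>0$. Apply to \eqref{nfe} the least even polynomial annihilating $g$. By \eqref{om}, we get for $a_0$ an equation \eqref{PQ} whose first polynomial has degree $2\lceil(\omega+\varepsilon_\kappa)/2\rceil$. If $\omega+\varepsilon_\kappa\le\rho$, this degree is at most $\rho$. By the definition of $\rho$, this is condition \eqref{deg}.

If $\omega+\varepsilon_\kappa>\rho$, then $2\le\varepsilon_\kappa\le\omega<\rho\le4$. Hence $\rho=4$ and $h(\infty)=1$. By \eqref{om}, $P$ is constant, so $Q=P$, and $\varepsilon_C=0$ whenever $C\ne-C$. Moreover $\varepsilon_0+\varepsilon_\kappa\le3$ and $\varepsilon_0+2\varepsilon_\kappa\ge5$. Thus $(\varepsilon_0,\varepsilon_\kappa)$ is $(0,3)$ or $(1,2)$. Equation \eqref{nfe} now reads $2P\sinh(\kappa x)\,a_0=g_\kappa(x)e^{\kappa x}+g_0$. So $a_0$ differs by a polynomial from one of the kernels \eqref{spor}.

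\begin{lemma}\label{nfexp}
If $\kappa\ne0$ and $n_N\le\rho N$ for some $N\ge1$, then $a$ is equivalent to a solution of \eqref{main}, \eqref{deg} or to one of the kernels \eqref{spor}.
\end{lemma}

\section{Classification of kernels}

{\bf 6.1.}
The kernels \eqref{spor} do occur. For them $S=0$ and $\rho=\vartheta=4$, and $n_N$ is the least degree of an even polynomial annihilating $\sinh(N\kappa x)\,a(x)$. For the first family $n_1\le6$, $n_2\le10$, $n_3\le12$. For the second $n_1\le6$, $n_2\le8$. Proposition~\ref{crit}(ii), with $N=3$ and $N=2$ respectively, gives a space of commuting operators of dimension at least two.

Now let $A$ commute with any non-scalar differential operator. By Lemma~\ref{bd} its coefficients are not all constant. So $a$ satisfies an equation \eqref{main}, and we may take $\kappa=0$ or a generator of $\cK$. Then the operator is admissible, and $n_N\le\rho N$ for some $N$. Lemmas~\ref{nec}, \ref{nf} and \ref{nfexp}, together with Proposition~\ref{four}, give our main result.

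\begin{theorem}\label{class}
Let $a\in C^\infty(\R_+)$ be non-degenerate.

{\rm(i)} If $a$ satisfies \eqref{main} with even polynomials $R,S$ of degrees at most $4$ and $2$, then $A$ commutes with the operator \eqref{LRS}, which has order at most four. If $a$ is one of the kernels \eqref{spor}, then $A$ commutes with a non-scalar operator of order at most $12$ or $8$, respectively.

{\rm(ii)} If $A$ commutes with a non-scalar differential operator of any order, then $p(D)a=p(-D)a_0$ for some polynomial $p\ne0$ and some kernel $a_0$ listed in {\rm(i)}.
\end{theorem}

By Proposition~\ref{sa}, part (ii) applies in particular to every bounded Hankel operator with a smooth non-degenerate kernel that commutes with a non-scalar self-adjoint differential operator.

The kernels \eqref{spor} are not equivalent to solutions of \eqref{main}, \eqref{deg}. Indeed, they have simple poles at all but finitely many of the points $x_j=\pi ij/\kappa$. Compare the highest poles in a relation $P(D)(e^{2\kappa'x}a)=Q(D)a$. We see that $e^{2\kappa'x_j}$ is constant for large $j$, so $\cK_1=\kappa\Z$. This group is the same for all equivalent kernels, and for these \eqref{strict} gives $n_N\ge3N+2>4$ for every $N$.

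\medskip
{\bf 6.2.}
We finish with applications of the exact criteria. Let $\kappa=0$. By \eqref{low}, $w(a)-w_\infty\le n_1\le\deg R$. So solutions of \eqref{Ya} with $\gamma=0$ have $w(a)\le2$. For Mehler's kernel $(x+2)^{-1}$ we have $w_\infty=2$, $w_0=1$ and $w(a)=3$. By Theorem~\ref{pol}, all kernels equivalent to these have commuting operators.

The orders of these operators cannot be bounded. For $a=x^{-1}+g$ with $g\in\cE$, condition (b) fails at each non-zero exponent of $g$. By subs.~4.2, if a non-scalar $L$ commutes with $A$, the top coefficient of $L^\top L$ vanishes at all these points. So the order of $L$ is at least half their number. In particular, Darboux transformations cannot be omitted from Theorem~\ref{class}.

For $a=e^{-x}(x+2)^{-1}+g$ we have $\sigma=e^{2\lambda}$, $w_\infty=2$ and $w_{\pm1}=1$, with $c_{-1}\ne0$ and $c_1=0$. This kernel is tame exactly when $W$ has no singular point other than $-1$.

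Finally, for $a=x^j(e^x-1)^{-1}$ the argument of subs.~6.1 shows that $\cK=\frac12\Z$. Here $\rho=4$, and the exponents of $\sinh(Nx/2)\,a(x)$ give $l_N=(j+1)(N+1)$. We collect these facts.

\begin{proposition}
Let $g$ be an exponential polynomial.

{\rm(i)} Let $a_0$ be Mehler's kernel or a non-degenerate solution of \eqref{Ya} with $\gamma=0$. Then the Hankel operator with kernel $a_0+g$ commutes with a non-scalar differential operator.

{\rm(ii)} For the kernel $e^{-x}(x+2)^{-1}+g$ such an operator exists if and only if $e^xg(x)$ is a polynomial.

{\rm(iii)} For the kernel $x^j(e^x-1)^{-1}$, $j=0,1,\dots$, such an operator exists if and only if $j\le2$.
\end{proposition}

The perturbations allowed in (ii) are analogous to the masses at the endpoints of a weight in H.~L.~Krall's orthogonal polynomials \cite{Kr}.

\begin{thebibliography}{99}

\bibitem{BG} M.~Bertero and F.~A.~Gr\"unbaum, \emph{Commuting differential operators for the finite Laplace transform}, Inverse Problems {\bf 1} (1985), 181--192.

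\bibitem{Bl} G.~Blower, \emph{Hankel operators that commute with second-order differential operators}, J. Math. Anal. Appl. {\bf 342} (2008), 601--614; arXiv:0712.1013.

\bibitem{CGYZ} W.~R.~Casper, F.~A.~Gr\"unbaum, M.~Yakimov and I.~Zurri\'an, \emph{Reflective prolate-spheroidal operators and the adelic Grassmannian}, arXiv:2003.11616.

\bibitem{CY} W.~R.~Casper and M.~T.~Yakimov, \emph{Integral operators, bispectrality and growth of Fourier algebras}, arXiv:1807.09314.

\bibitem{GH} Y.~Grabovsky and N.~Hovsepyan, \emph{On the commutation properties of finite convolution and differential operators I: commutation}, arXiv:2107.03016.

\bibitem{GY} F.~A.~Gr\"unbaum and M.~Yakimov, \emph{The prolate spheroidal phenomena and bispectrality}, arXiv:math-ph/0303041.

\bibitem{Kr} H.~L.~Krall, \emph{Certain differential equations for Tchebycheff polynomials}, Duke Math. J. {\bf 4} (1938), 705--718.

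\bibitem{Ma} B.~Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. {\bf 20} (1974), 147--176.

\bibitem{SS} F.~\v{S}tampach and P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On Hankel matrices commuting with Jacobi matrices from the Askey scheme}, arXiv:1911.07059.

\bibitem{Y} D.~R.~Yafaev, \emph{A commutator method for the diagonalization of Hankel operators}, Funktsional. Anal. i Prilozhen. {\bf 44} (2010), no.~4, 65--79; arXiv:1009.1391.

\end{thebibliography}

\end{document}
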